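\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Capacity Theorem\\for Power Constrained Uniform Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang (2026) determined the capacity of the additive uniform noise channel under an average power constraint, together with the unique optimal input and output distributions. We give a short elementary proof of the whole theorem. The optimal input is written down directly: its distribution function is $T(x)/(T(x)+T(-x))$, where $T$ is a sum of increasing exponentials. Its one parameter is found by minimizing an upper bound on the capacity. These two steps replace the piecewise construction of the input and the Fourier analytic study of the power equation, which make up most of the original proof. They also show that the optimal input density is real analytic.
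\end{abstract}

\section{Introduction}

Since Shannon \cite{Shannon}, a basic problem of information theory has been to evaluate the capacity of an additive channel
\begin{equation}
    Y = X+Z, \label{eqn:channel}
\end{equation}
with noise $Z$ independent of the input $X$. In this paper $Z$ is uniform on $[-a,a)$ and the input has average power at most $P$, so the capacity is
\begin{equation}
    C(P,a) \coloneqq \sup_{\E[X^2]\le P} I(X;Y), \qquad I(X;Y)=h(Y)-\log(2a). \label{eqn:cap}
\end{equation}
Much of the earlier work concerns inputs of bounded amplitude. Smith \cite{Smith} treated Gaussian noise in that setting, and Oettli \cite{Oettli} treated piecewise constant noise densities. Stapmanns et al.\ \cite{Stapmanns} studied uniform noise under both an amplitude and a cost constraint. For the power constraint alone, Madiman, Nayar and Tkocz \cite{MNT} bounded the capacity for all symmetric log-concave noises, and left the exact value of \eqref{eqn:cap} open. Zhang \cite{Zhang} then solved the problem completely. We know of no other proof of that result.

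The proof in \cite{Zhang} starts from the observation that $Y$ is uniform modulo $2a$ for every input. Together with the nonnegativity of relative entropy, this quickly gives a family of candidate output densities $g_\lambda$, $\lambda>0$, and a family of upper bounds $\Phi(\lambda)$ on the capacity. We keep this step. Most of the work in \cite{Zhang} goes into showing that one of the bounds is attained. This involves two tasks, and we give a simpler argument for each.

The first task is to find the $\lambda$ for which $g_\lambda$ has the right second moment. Zhang studies that moment as a function of $\lambda$. He proves monotonicity by a variance computation, proves continuity, and finds both endpoint limits, one of them by Poisson summation with estimates on the remainder and its derivative. We take $\lambda$ to be a minimizer of $\Phi$. A minimizer exists by two crude lower bounds, and the equation $\Phi'(\lambda)=0$ is the required moment condition. Uniqueness of $\lambda$ then follows from uniqueness of the optimal output.

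The second task is to show that $g_\lambda$ is the output of some input. Zhang analyzes a candidate distribution function on each interval of length $2a$. He obtains the sign of its derivative from a cancellation in a double series, and checks that the function and its derivative match at the endpoints of the intervals. We observe that on the whole line the same function equals $T(x)/(T(x)+T(-x))$, with $T$ a sum of increasing exponentials. In this form it is smooth and increasing by inspection.

The general principles behind both arguments are classical. Matching a moment by minimizing a log-partition function plus a linear term is standard for exponential families \cite{BN}, and bounding capacity through a trial output law is the duality method (see, e.g., \cite{LM}). Lagrange duality, and the fact that different multipliers give different optimizers, are used for the amplitude constrained uniform channel in \cite{Stapmanns}. The monotonicity of our ratio is an instance of the monotone likelihood ratio property \cite{KR}. The proof below uses no result from any of these papers.

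\section{Main results}

\paragraph{Notation.}
Logarithms are natural, $h$ is differential entropy, and $D(f\,\|\,g)$ is relative entropy. The only fact we need about the latter is that $D(f\,\|\,g)\ge0$ for probability densities $f,g$, with equality exactly when $f=g$ almost everywhere. The supremum in \eqref{eqn:cap} runs over all input laws, with or without a density. We fix $P,a>0$ and mostly omit them from the notation.

For $\lambda>0$ and $y\in\R$, put
\begin{equation}
    \Theta_\lambda(y) \coloneqq \sum_{k\in\Z} e^{-\lambda(y+2ka)^2},
    \qquad
    g_\lambda(y) \coloneqq \frac{e^{-\lambda y^2}}{2a\,\Theta_\lambda(y)}. \label{eqn:g}
\end{equation}
The function $\Theta_\lambda$ has period $2a$, so reducing its argument modulo $2a$, as is done in \cite{Zhang}, changes nothing. Define
\begin{align}
    \Phi(\lambda) &\coloneqq \lambda\Bigl(P+\frac{a^2}{3}\Bigr)+\frac1{2a}\int_{-a}^a \log\Theta_\lambda(s)\,ds, \label{eqn:Phi}\\
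    Q(\lambda) &\coloneqq -\frac1{2a}\int_{-a}^a \frac{\partial}{\partial\lambda}\log\Theta_\lambda(s)\,ds
    = \int_{-a}^a \sum_{k\in\Z}(s+2ka)^2 g_\lambda(s+2ka)\,ds
    = \int_\R y^2 g_\lambda(y)\,dy. \label{eqn:Q}
\end{align}
Finally, with $M\coloneqq\{a,3a,5a,\dots\}$, let
\begin{equation}
    T_\lambda(x) \coloneqq \sum_{m\in M} e^{2\lambda m x-\lambda m^2},
    \qquad
    F_\lambda(x) \coloneqq \frac{T_\lambda(x)}{T_\lambda(x)+T_\lambda(-x)}. \label{eqn:F}
\end{equation}

\begin{theorem}[Zhang \cite{Zhang}]
\label{thm:cap}
For all $P,a>0$, the equation
\begin{equation}
    Q(\lambda)=P+a^2/3 \label{eqn:lambda}
\end{equation}
has exactly one solution $\lambda>0$. For this $\lambda$, the following hold.
\begin{enumerate}
    \item\label{itm:out} The capacity achieving output density is unique and equals $g_\lambda$.
    \item\label{itm:cap} The capacity is $C(P,a)=\Phi(\lambda)$.
    \item\label{itm:in} Exactly one input law achieves capacity. It is absolutely continuous, and its density at $x=a+s+2Ka$, where $s\in[-a,a)$ and $K\in\Z$, is
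    \begin{equation}
        f_X(x)=\frac{4\lambda a}{\Theta_\lambda(s)^2}\sum_{\substack{k\le K\\ j>K}}(j-k)\,e^{-\lambda[(s+2ka)^2+(s+2ja)^2]}. \label{eqn:fX}
    \end{equation}
    This input has $\E[X^2]=P$ and output density $g_\lambda$.
\end{enumerate}
\end{theorem}

Our proof shows in addition that $C(P,a)=\min_{\mu>0}\Phi(\mu)$, that the optimal input has distribution function $F_\lambda$, and that $f_X$ is real analytic on $\R$.

\section{Discussion}

Formula \eqref{eqn:F} has a statistical meaning. Put a flat prior on the odd multiples of $a$, and observe the chosen point in Gaussian noise of variance $1/(2\lambda)$. Then $F_\lambda(x)$ is the posterior probability that the point is positive, given the observation $x$. A larger observation is stronger evidence for a positive point. This is why $F_\lambda$ increases, and hence why the upper bound on the capacity is attained.

The formula also shows that the breakpoints $x\in2a\Z$ in \eqref{eqn:fX} come only from the coordinates $(s,K)$. Zhang proved that $f_X$ is continuous and listed its higher regularity as a topic for further study; analyticity settles that point. We do not address the question from \cite{MNT}, repeated in \cite{Zhang}, of which symmetric log-concave noise of a given variance has the largest capacity.

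\section{Proofs}

The series defining $\Theta_\lambda(x)$ and $T_\lambda(x)$ converge locally uniformly for complex $(\lambda,x)$ with $\operatorname{Re}\lambda>0$, since on each compact set their $k$th terms are $O(e^{-ck^2})$ for some $c>0$. Their sums are therefore analytic and may be differentiated term by term, as was done in \eqref{eqn:Q}. Both sums are positive for $\lambda>0$ and $x\in\R$.

By the convolution formula, an input with distribution function $F$ has output density
\begin{equation}
    f_Y(y)=\frac{\mathbb{P}(y-a<X\le y+a)}{2a}=\frac{F(y+a)-F(y-a)}{2a}. \label{eqn:conv}
\end{equation}

The first lemma chooses the parameter.

\begin{lemma}
\label{lem:min}
The function $\Phi$ attains its minimum on $(0,\infty)$, and every minimizer solves \eqref{eqn:lambda}.
\end{lemma}

\begin{proof}
Keeping only the term $k=0$ gives $\log\Theta_\lambda(s)\ge-\lambda s^2$, so $\Phi(\lambda)\ge\lambda P\to\infty$ as $\lambda\to\infty$. As $\lambda\downarrow0$, every term of $\Theta_\lambda(s)$ increases to $1$, so $\Theta_\lambda(s)\uparrow\infty$ and $\Phi(\lambda)\to\infty$ by monotone convergence. The smooth function $\Phi$ thus has a minimizer, and at any minimizer $0=\Phi'(\lambda)=P+a^2/3-Q(\lambda)$.
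\end{proof}

The second lemma supplies the input.

\begin{lemma}
\label{lem:input}
For every $\lambda>0$, the function $F_\lambda$ is a real analytic distribution function with density \eqref{eqn:fX}. An input with this law has output density $g_\lambda$. In particular, $g_\lambda$ is a probability density.
\end{lemma}

\begin{proof}
Write $T=T_\lambda$. Each term of $T$ increases from $0$ to $\infty$ as $x$ runs over $\R$, and hence so does $T$ (by dominated convergence at $-\infty$). So the analytic function $F_\lambda(x)=1/(1+T(-x)/T(x))$ increases from $0$ to $1$.

Since $M\cup(-M)=a+2a\Z$, multiplying the numerator and denominator of $F_\lambda$ by $e^{-\lambda x^2}$ turns them into
\begin{equation}
    e^{-\lambda x^2}T(x)=\sum_{m\in M}e^{-\lambda(x-m)^2}
    \qquad\text{and}\qquad
    e^{-\lambda x^2}\bigl(T(x)+T(-x)\bigr)=\Theta_\lambda(x-a). \label{eqn:square}
\end{equation}
At $x=y+a$ and $x=y-a$, both denominators equal $\Theta_\lambda(y)$, and the numerators differ by the single term $e^{-\lambda y^2}$. Hence $F_\lambda(y+a)-F_\lambda(y-a)=2a\,g_\lambda(y)$, and by \eqref{eqn:conv} the output density is $g_\lambda$.

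The quotient rule and \eqref{eqn:square} give
\[
    F_\lambda'(x)
    =\frac{T'(x)T(-x)+T(x)T'(-x)}{(T(x)+T(-x))^2}
    =\frac{2\lambda}{\Theta_\lambda(x-a)^2}\sum_{m,n\in M}(m+n)\,e^{-\lambda[(x-m)^2+(x+n)^2]}.
\]
For $x=a+s+2Ka$, substitute $x-m=s+2ka$ and $x+n=s+2ja$. The indices then range over $k\le K<j$, and $m+n=2a(j-k)$, which gives \eqref{eqn:fX}.
\end{proof}

The theorem now follows from one identity, a form of the entropy bound in \cite{Zhang}.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $\lambda$ be any solution of \eqref{eqn:lambda}; one exists by Lemma \ref{lem:min}. Let $X$ be any input with $\E[X^2]\le P$. Then $\E[Y^2]=\E[X^2]+a^2/3$. Given $X$, the output $Y$ is uniform on a full period of $\Theta_\lambda$. So by \eqref{eqn:g},
\[
    h(Y)+D(f_Y\,\|\,g_\lambda)
    =-\E[\log g_\lambda(Y)]
    =\log(2a)+\lambda\Bigl(\E[X^2]+\frac{a^2}3\Bigr)+\frac1{2a}\int_{-a}^a\log\Theta_\lambda(s)\,ds.
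\]
Both terms on the left are bounded below, since $f_Y\le1/(2a)$ and $D\ge0$, so both are finite. Rearranging gives
\begin{equation}
    I(X;Y)=\Phi(\lambda)-\lambda\bigl(P-\E[X^2]\bigr)-D(f_Y\,\|\,g_\lambda). \label{eqn:gap}
\end{equation}
Thus $I(X;Y)\le\Phi(\lambda)$, with equality if and only if $\E[X^2]=P$ and $f_Y=g_\lambda$ almost everywhere.

The input with law $F_\lambda$ meets both conditions. Its output density is $g_\lambda$ by Lemma \ref{lem:input}, so $\E[Y^2]=Q(\lambda)=P+a^2/3$ by \eqref{eqn:Q}. As $Z$ is bounded, $\E[X^2]$ is finite and equals $\E[Y^2]-a^2/3=P$. This proves items \ref{itm:out} and \ref{itm:cap}, and all of item \ref{itm:in} except uniqueness.

If $F$ is the distribution function of any optimal input, its output density is also $g_\lambda$. By \eqref{eqn:conv}, the difference $G=F-F_\lambda$ satisfies $G(y+a)=G(y-a)$ for almost every $y$, and hence for every $y$ by right continuity. A periodic function that tends to $0$ at $-\infty$ vanishes, so $F=F_\lambda$.

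Lastly, by item \ref{itm:out}, all solutions $\lambda$ of \eqref{eqn:lambda} give the same continuous density $g_\lambda$. Since $g_\lambda(2a)/g_\lambda(0)=e^{-4\lambda a^2}$, there is only one solution.
\end{proof}

\begin{remark}
The properties of $Q$ that \cite{Zhang} establishes in advance were not needed, but they follow from the theorem. The function $Q$ is continuous. It exceeds $a^2/3$, because $Q(\lambda)-a^2/3$ is the second moment of the continuous law $F_\lambda$. By the theorem it takes each value in $(a^2/3,\infty)$ exactly once, so it is strictly monotone with that range. It is decreasing, since otherwise $\Phi$ would be strictly concave and would have no minimum on $(0,\infty)$.
\end{remark}

\end{document}
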